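\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=green!40!black]{hyperref}
\setlist{topsep=2pt,itemsep=1pt,parsep=0pt}
\setlist[enumerate]{label=\roman*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Tc}{\textsc{Terminal Cyclability}}
\newcommand{\poly}{\mathbf{poly}}
\newcommand{\bidim}{\mathsf{bidim}}
\newcommand{\rim}{\mathsf{rim}}
\newcommand{\inte}{\mathsf{int}}

\title{A Short Proof of the Dichotomy for Terminal Cyclability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\Tc{} is the problem of deciding whether a graph $G$ has a cycle through a prescribed vertex set $R$.
Bentert, Cavallaro, and Wiederrecht recently proved that it is polynomial-time solvable on every red-minor-closed class that misses some annotated planar graph, and \textsf{NP}-complete on all other such classes.

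We give a short proof.
A counting argument in a flat wall and one application of Menger's theorem replace the structure theorem for annotated graphs, the study of vital instances, annulus combing, and homogeneous folios.
The proof also lowers the running time from $|G|^{2^{\poly(b)}}$ to $2^{2^{\poly(b)}}\cdot|G|^{\poly(b)}$, where $b$ is the bidimensionality of $(G,R)$.
\end{abstract}

\section{Introduction}

On minor-closed graph classes, planarity governs the complexity of \textsc{Hamiltonian Cycle}.
Planar instances are \textsf{NP}-complete~\cite{GJT}, while a class that misses a planar graph has bounded treewidth~\cite{RS5} and yields to dynamic programming.
The same boundary appears when the cycle has to visit only some of the vertices.

An \emph{annotated graph} $(G,R)$ is a graph $G$ with a set $R$ of \emph{red} vertices.
\Tc{} asks for an \emph{$R$-cycle}, that is, a cycle containing $R$.
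We call $(H,R_H)$ a \emph{red-minor} of $(G,R)$ if $H$ has a minor model in $G$ in which the branch set of every vertex of $R_H$ meets $R$.
Answering a question of Thilikos and Wiederrecht~\cite{TW}, Bentert, Cavallaro, and Wiederrecht proved the following.

\begin{theorem}[\cite{BCW}]\label{thm:main}
On a red-minor-closed class of annotated graphs, \Tc{} is \textsf{NP}-complete if the class contains every annotated planar graph, and solvable in polynomial time otherwise.
\end{theorem}

Their proof is long and draws on much of graph minor theory, which prompts our question:
\begin{center}
\textsl{How much of this theory does the dichotomy need?}
\end{center}

\paragraph{Our result.}
We derive Theorem~\ref{thm:main} from four general tools: a lemma on rooted clique minors, the linear grid theorem, the Flat Wall Theorem, and an algorithm for \textsc{Hamiltonian Cycle} parameterized by treewidth.
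All rerouting arguments are elementary, and no statement of~\cite{BCW} is used.

\subsection{A closer look at our result}

The \emph{bidimensionality} $\bidim(G,R)$ is the largest $k$ for which the all-red $(k\times k)$-grid is a red-minor of $(G,R)$.
A vertex $v\notin R$ is \emph{irrelevant} if $G-v$ has an $R$-cycle whenever $G$ has one.
We keep the plan of~\cite{BCW}, which is to delete irrelevant vertices until the treewidth is logarithmic.

\begin{theorem}\label{thm:irrelevant}
Given $b\geq1$ and an annotated graph $(G,R)$ with $|R|\geq3$, one can in time $2^{2^{\poly(b)}}\cdot\poly(|G|)$
\begin{enumerate}
\item conclude that $\bidim(G,R)>b$,
\item find an irrelevant vertex, or
\item find a tree-decomposition of $G$ of width $\poly(b)\cdot\log|G|$.
\end{enumerate}
If width $2^{\poly(b)}\cdot\log|G|$ is allowed, then time $2^{\poly(b)}\cdot\poly(|G|)$ suffices.
\end{theorem}

\begin{theorem}\label{thm:time}
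\Tc{} can be solved in time $2^{2^{\poly(b)}}\cdot|G|^{\poly(b)}$, and hence in time $|G|^{2^{\poly(b)}}$, where $b=\bidim(G,R)$.
\end{theorem}

The bounds in~\cite{BCW} are width $2^{\poly(b)}\cdot\log|G|$ and total time $|G|^{2^{\poly(b)}}$, and it is asked there whether the exponent can be improved.
These bounds already follow from the last sentence of Theorem~\ref{thm:irrelevant}, whose proof needs neither the Graph Minor Structure Theorem nor the Unique Linkage Theorem.
Such deep results enter only through the grid-finding routine that gives the polynomial exponent (Proposition~\ref{prop:grid}).

\subsection{Related work}

\paragraph{Irrelevant vertices for cycles.}
The technique goes back to Robertson and Seymour~\cite{RS13}, and Kawarabayashi~\cite{Kaw} applied it to \Tc.
In planar graphs, Gahlawat, Rathod, and Zehavi~\cite{GRZ} showed that $\mathbf{O}(\log|R|)$ concentric cycles isolate an irrelevant vertex.
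Like them, and like Adler et al.~\cite{AKKLST} before, we study a solution with the fewest edges outside such cycles.
Under bounded bidimensionality, a logarithmic threshold cannot be avoided~\cite{TW,BCW}.

The proof in~\cite{BCW} first bounds the treewidth of vital instances, using the structure theorem of~\cite{GPW} and the ``dry wells'' of~\cite{CGKTW}.
It then combs a general solution through an annulus in the manner of~\cite{GST}.
Finally it applies an irrelevant vertex theorem for folios~\cite{CGKTW} in a suspended, homogeneous wall.
Sections~\ref{sec:rungs} and~\ref{sec:irrelevant} replace all three stages.

\paragraph{Borrowed ideas.}
Lemma~\ref{lem:clique} is the clique argument of~\cite{RS13}, adapted to cycles as in~\cite{BCW}, and Lemma~\ref{lem:blank} is a variant of a lemma in~\cite{CGKTW}.
The exchanges in Lemma~\ref{lem:rungs} are the $2$-opt move~\cite{Cro} and a double-bridge move~\cite{MOF} from local search for the travelling salesman problem.
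The second one plays the role of the rerouting lemmas in~\cite{GRZ,BCW}.
Sorting apices by how often they attach to a wall is standard, see~\cite{KTW}.
Our contribution is the count in Section~\ref{sec:rungs} and the way it is combined with a minimum cut in Section~\ref{sec:irrelevant}.

\subsection{Our methods}

Consider a terminal-free part of a flat wall.
It contains many nested cycles, and a solution meets it in paths that we call \emph{strands}.
The nested cycles join the strands by \emph{rungs}.

\begin{enumerate}
\item \textbf{Counting.}
In a cheapest solution, a strand cannot alternate between rungs to two other strands.
As a consequence, any two strands help to hold only a bounded number of the nested cycles together.
Only linearly many pairs of strands are joined by rungs, so the number of strands halves after a bounded number of cycles.
We never need to know the shape of a strand.

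\item \textbf{Closing.}
At logarithmic depth, boundedly many strands are left.
We cut them at a minimum separator, lead the loose ends into a small grid, and pair them greedily.
Any pairing that forms a single cycle will do, which is why no folios are needed.

\item \textbf{Solving.}
A small gadget reduces the remaining instance to \textsc{Hamiltonian Cycle} and adds only a constant to its treewidth.
\end{enumerate}

\section{Preliminaries}

\subsection{Basics}

We write $n=|G|$ for the number of vertices of $G$.
A vertex or a set of vertices is \emph{blank} if it avoids $R$.
A \emph{separation} of $G$ is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge between $X\setminus Y$ and $Y\setminus X$. Its \emph{order} is $|X\cap Y|$.
A \emph{$K_t$-model} consists of $t$ disjoint, connected, pairwise adjacent vertex sets, its \emph{branch sets}.

If $|R|\leq2$, then an $R$-cycle exists exactly when some block with at least three vertices contains $R$.
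\textsl{We therefore assume $|R|\geq3$ throughout.}

\paragraph{Walls.}
An \emph{$r$-wall} $W$ is a subdivision of the usual hexagonal grid with $r$ disjoint horizontal paths, the \emph{rows}, and $r$ disjoint vertical paths, the \emph{columns}~\cite{KTW}.
Each row meets the columns in order, each column meets the rows in order, and every intersection of a row and a column is a path.
The outer cycle is the \emph{perimeter}.
A connected subgraph is \emph{wide} if the rows and columns that it meets number at least seven in total.

A \emph{box} $B$ of \emph{order} $q\geq9$ consists of $q$ consecutive rows and $q$ consecutive columns, none of them first or last in $W$.
Its two extreme rows and two extreme columns contain a unique cycle, $\rim(B)$.
Its other rows and columns are \emph{inner}, and passing to the box that they form is called \emph{peeling}.
The graph $W-\rim(B)$ has two components, the \emph{inside} and the \emph{outside} of $B$. The outside contains the perimeter.

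\paragraph{Flatness.}
We call $W$ \emph{flat} in $G$ if there are a separation $(X,Y)$ of $G$ and a planar graph $G_0$ with $V(G_0)\subseteq Y$ such that
\begin{enumerate}
\item $V(W)\subseteq Y$ and $X\cap Y$ lies on the perimeter,
\item $G[V(G_0)]$ is a subgraph of $G_0$, and
\item every component of $G[Y]-V(G_0)$ contains no row or column of $W$, and its neighbours in $Y$ form a clique of size at most three in $G_0$.
\end{enumerate}
For walls with at least ten rows, this is weaker than the definition in~\cite{KTW} and its corrected forms~\cite{Arn,SST}.
Indeed, given a rendition of $G[Y]$, take its nodes as $V(G_0)$ and join two nodes if they share a cell.
A component containing a row or column would contain all but three rows and all but three columns, and thus one of the pegs that those definitions require to be nodes.

\subsection{Tools from the literature}

The first tool refines the clique linking lemma of~\cite{RS13}.

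\begin{proposition}[Protopapas, Thilikos, and Wiederrecht \cite{PTW}]\label{prop:clique}
Let $s\geq2$ and $t\geq3s$, let $H$ be a graph with a $K_t$-model, and let $U\subseteq V(H)$.
Then $H$ has a $K_s$-model all of whose branch sets meet $U$, or a separation $(X,Y)$ of order less than $s$ such that $U\subseteq X$ and some branch set of the given model lies in $Y\setminus X$.
\end{proposition}

The second is the linear grid theorem of Demaine and Hajiaghayi~\cite{DH} in algorithmic form.

\begin{proposition}[\cite{KK}; \cite{CGKTW,GSTW}]\label{prop:grid}
Given $G$, $t$, and $r$, one can find a $K_t$-model, an $r$-wall, or a tree-decomposition of width at most $c(t)\cdot r$, with either of the following guarantees:
\begin{enumerate}[label=(\alph*)]
\item $c(t)\in2^{\poly(t)}$, in time $2^{\poly(t)}\cdot\poly(n+r)$;
\item $c(t)\in\poly(t)$, in time $2^{2^{\poly(t)}}\cdot\poly(n+r)$.
\end{enumerate}
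\end{proposition}

Version (a) is due to Kawarabayashi and Kobayashi~\cite{KK}.
For (b), search for a $K_t$-model with the algorithm of~\cite{CGKTW}, and if there is none, run the algorithm of~\cite{GSTW} for $K_t$-minor-free graphs.
In both cases a $(2r\times2r)$-grid minor yields an $r$-wall.
Either version suffices for Theorem~\ref{thm:main}.

\begin{proposition}[Kawarabayashi, Thomas, and Wollan \cite{KTW}; see also \cite{Arn,SST}]\label{prop:flat}
Given $t\geq1$, $r\geq10$, and a $49152t^{24}(60t^2+r)$-wall in $G$, one can find in polynomial time either a $K_t$-model, or a set $A$ of at most $12288t^{24}$ vertices and an $r$-wall that is flat in $G-A$.
\end{proposition}

We call the vertices of $A$ \emph{apices}.

\begin{proposition}[Bodlaender, Cygan, Kratsch, and Nederlof \cite{BCKN}]\label{prop:ham}
Given a tree-decomposition of width $w$, \textsc{Hamiltonian Cycle} can be solved deterministically in time $2^{\mathbf{O}(w)}\cdot\poly(n)$.
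\end{proposition}

\section{Preparing the ground}

\subsection{Tying up loose ends}

Let $Z\subseteq V(G)$ be blank and let $S$ be an $R$-cycle.
The \emph{strands} of $S$ in $Z$ are the components of the subgraph of $S$ induced by $Z\cap V(S)$. They are paths.
Let $G_Z$ arise from $G[Z]$ by adding, for each vertex $u\notin Z$, two \emph{ports} of $u$, each adjacent to the neighbours of $u$ in $Z$.
Two edges of $S$ leave every strand.
We direct all these edges to distinct ports of their ends and call those ports \emph{used}.
This extends the strands to disjoint paths of $G_Z$ between ports.

A vertex set $F$ is \emph{flexible} in a graph if the following holds for every non-empty set $M$ of disjoint pairs from $F$.
There are disjoint paths, internally disjoint from $F$, whose ends are exactly the vertices in these pairs and which form a single cycle when the pairs are added as edges.

\begin{lemma}\label{lem:tie}
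Let $H$ be obtained from $G_Z$ by deleting any set of unused ports.
Let $(X,Y)$ be a separation of $H$ with all ports in $X$, and let $v\in Y\setminus X$.
If $X\cap Y$ is flexible in $H[Y]-v$, then $G-v$ has an $R$-cycle.
\end{lemma}

\begin{proof}
We may assume that $v$ lies on $S$.
Replace each component of $S-Z$ by an edge, called a \emph{link}, between the two corresponding used ports.
This gives a cycle that alternates between extended strands and links.
From each extended strand that meets $Y\setminus X$, delete the interior of the subpath between its first and last vertex in $X\cap Y$.

What remains are disjoint paths within $X$, each containing a link and having both ends in $X\cap Y$.
By flexibility, we can complete them to a single cycle by paths whose interiors lie in $Y\setminus X\subseteq Z$ and avoid $v$.
Expanding the links yields a cycle of $G-v$ that contains $V(S)\setminus Z\supseteq R$.
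\end{proof}

\subsection{Disposing of cliques}

\begin{lemma}\label{lem:clique}
Let $b\geq1$ and $s=(b+1)^2$.
Given a $K_{9s}$-model in $G$, one can in polynomial time conclude that $\bidim(G,R)>b$ or find an irrelevant vertex.
\end{lemma}

\begin{proof}
A $K_s$-model whose branch sets all meet $R$ certifies $\bidim(G,R)>b$.
We may thus assume that more than $8s$ of the given branch sets are blank.
Let $Z=V(G)\setminus R$.
A \emph{cut} is a separation $(X,Y)$ of $G_Z$ with all ports in $X$ and some blank branch set in $Y\setminus X$.
With one maximum flow computation per branch set, find a cut $(X,Y)$ of minimum order $p$ and, subject to this, with $|Y|$ minimum.

If $\bidim(G,R)\leq b$, then Proposition~\ref{prop:clique} with $U=R$ gives a separation of $G$ of order less than $s$, which turns into a cut of order less than $2s$.
So if $p\geq2s$, we report $\bidim(G,R)>b$.

Otherwise take any $v\in Y\setminus X$.
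By Lemma~\ref{lem:tie}, it suffices to show that $X\cap Y$ is flexible in $G_Z[Y]-v$.
This is vacuous for $p\leq1$, so let $p\geq2$.
At least $6s\geq3p$ blank branch sets avoid $(X\cap Y)\cup\{v\}$.
They lie in $Y\setminus X$, since one branch set does and they are pairwise adjacent.
Apply Proposition~\ref{prop:clique} to them in $G_Z[Y]-v$, with $U=X\cap Y$ and $p$ in place of $s$.

Suppose that we obtain a separation $(X',Y')$ of order less than $p$.
Then $(X\cup X'\cup\{v\},\,Y'\cup\{v\})$ is a cut of order at most $p$.
Its second side is smaller than $Y$, because $Y'$ cannot contain all $p$ vertices of $U\subseteq X'$.
This contradicts the choice of $(X,Y)$.
So there is a $K_p$-model with exactly one vertex of $U$ in each branch set.
Given pairs $x_1y_1,\dots,x_ky_k$ from $U$, we join $y_i$ to $x_{i+1}$ (indices modulo $k$) within their two branch sets.
\end{proof}

\subsection{Boxes in a flat wall}

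The next lemma contains all the topology that we need.

\begin{lemma}\label{lem:flat}
Let $W$ be flat in $G-A$, witnessed by $(X,Y)$ and $G_0$.
\begin{enumerate}
\item Every graph that has a minor model in $G[Y]$ with only wide branch sets is planar.
\item The rim of every box separates its inside from its outside in $G-A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a component of $G[Y]-V(G_0)$.
Every row or column that meets $K$ contains one of its at most three neighbours, so $K$ is not wide.
Hence each wide branch set meets $V(G_0)$, and if it meets $K$, then it contains a neighbour of $K$.
These neighbours are pairwise adjacent in $G_0$.
Restricting the branch sets to $V(G_0)$ therefore gives a model of the same graph in $G_0$, which proves i).

For ii), split the rim into three paths, each containing its intersections with all inner rows on one side or with all inner columns on one side.
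These paths are wide, pairwise adjacent, and adjacent to both the inside and the outside, which are wide as well.
A shortest path from the inside to the outside in $G-A-\rim(B)$ would stay in $Y$, as $X\cap Y$ lies on the perimeter.
It would complete a $K_5$-model with wide branch sets, contrary to i).
\end{proof}

The \emph{interior} $\inte(B)$ of a box $B$ is the vertex set of the component of $G-A-\rim(B)$ that contains the inside of $B$.
It lies in $Y$, it meets $W$ only in the inside of $B$, and every edge leaving it ends in $A$ or on $\rim(B)$.
The set $\overline{B}=\inte(B)\cup V(\rim(B))$ is connected.
It follows that $\overline{B'}\subseteq\inte(B)$ if $B'$ uses only inner rows and columns of $B$, and that $\overline{B'}\cap\overline{B}=\emptyset$ if the two boxes share no row or share no column.

\begin{lemma}\label{lem:blank}
Let $q\geq9$.
Given a $((b+1)q+2)$-wall that is flat in $G-A$, one can in polynomial time conclude that $\bidim(G,R)>b$ or find a box of order $q$ with blank interior.
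\end{lemma}

\begin{proof}
Arrange $(b+1)^2$ boxes of order $q$ in a square array.
The sets $\overline{B}$ are connected and pairwise disjoint, and neighbouring ones are joined by disjoint pieces of rows and columns.
If every interior meets $R$, this is a model of the all-red $((b+1)\times(b+1))$-grid.
\end{proof}

\section{The rungs run out}\label{sec:rungs}

Let $Z$ be blank and let $C_1,\dots,C_m$ be disjoint cycles in $G[Z]$.
An $R$-cycle $S$ is \emph{cheap} if it has as few edges outside $C_1\cup\dots\cup C_m$ as possible.
A cycle $C_j$ is \emph{busy} if it meets at least three strands of $S$ in $Z$.
A \emph{rung} is a non-trivial subpath of a busy cycle that has both ends on $S$, but no edge or internal vertex in $S$.
The following lemma holds in every graph.

\begin{lemma}\label{lem:rungs}
If $S$ is cheap, then every rung joins two different strands.
Moreover, one can mark at most six rungs between any two strands so that every busy cycle that meets $x$ strands contains at least $x/2$ marked rungs.
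\end{lemma}

\begin{proof}
Contract every edge that $S$ shares with some $C_j$, and replace every rung by a single edge.
We keep all names, and let $H$ be the resulting union of $S$ and the rungs, with parallel edges allowed.
Each busy cycle now consists of rungs only, and each vertex is incident with at most two rungs.
Every $R$-cycle of $H$ expands to an $R$-cycle of $G$ whose edges outside $C_1\cup\dots\cup C_m$ are exactly the edges it shares with $S$ in $H$.
As $S$ is cheap,
\begin{equation}\tag{$*$}
\text{every $R$-cycle of $H$ contains all edges of $S$.}
\end{equation}
Orient $S$, and write $S[x,y]$ for its forward path from $x$ to $y$.
Since strands are blank, a new $R$-cycle may omit any part of them.

\medskip\noindent
(1) \textsl{No rung has both ends on one strand.}
Otherwise it could replace the part of the strand between its ends, contrary to $(*)$.

\medskip\noindent
(2) \textsl{Two disjoint rungs between the same two strands meet these strands in opposite orders.}
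Otherwise they are $up$ and $wq$, where $u,w$ lie on one strand, $p,q$ lie on the other, and $u,w,p,q$ occur on $S$ in this order.
Together with $S[w,p]$ and $S[q,u]$ they form an $R$-cycle, contrary to $(*)$.

\medskip
For each pair of strands, order the rungs between them along one of the two strands, breaking ties arbitrarily.
Mark the first three and the last three.
A rung shares an end with at most two other rungs.
Hence an unmarked rung is preceded and followed, on the chosen strand, by rungs of the same pair that are disjoint from it.
By (2), the same holds on the other strand.

\medskip\noindent
(3) \textsl{Two unmarked rungs with a common end join the same two strands.}
Suppose that $vp$ and $vp'$ are unmarked, where $v$, $p$, and $p'$ lie on distinct strands $Q$, $P$, and $P'$.
We may assume that $Q,P,P'$ occur on $S$ in this order.
Choose a rung $uq$ from $Q$ to $P$, disjoint from $vp$, with $u$ before $v$.
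Choose a rung $wq'$ from $Q$ to $P'$, disjoint from $vp'$, with $w$ after $v$.
By (2), the vertices $u,v,w,p,q,q',p'$ occur on $S$ in this order.
Then
\[
S[w,p],\quad pv,\quad vp',\quad S[p',u],\quad uq,\quad S[q,q'],\quad q'w
\]
form a single cycle that omits only parts of strands (Figure~\ref{fig:bridge}), contrary to $(*)$.

\medskip
Now delete the marked rungs from a busy cycle.
By (3), every component meets at most two strands.
So at least one rung was deleted, the number of components equals the number of deleted rungs, and this number is at least $x/2$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt}]
\node[dot,label=below:$u$] (u) at (1,0) {};
\node[dot,label=below:$v$] (v) at (2,0) {};
\node[dot,label=above:$w$] (w) at (3,0) {};
\node[dot,label=below:$p$] (p) at (5,0) {};
\node[dot,label=below:$q$] (q) at (6,0) {};
\node[dot,label=above:$q'$] (qq) at (8,0) {};
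\node[dot,label=above:$p'$] (pp) at (9,0) {};
\draw[very thick] (0,0)--(u) (w)--(p) (q)--(qq) (pp)--(10,0);
\draw[dotted,thick] (u)--(v)--(w) (p)--(q) (qq)--(pp);
\draw[very thick,blue] (u) to[bend left=50] (q);
\draw[very thick,blue] (v) to[bend left=50] (p);
\draw[very thick,blue] (v) to[bend right=35] (pp);
\draw[very thick,blue] (w) to[bend right=30] (qq);
\end{tikzpicture}
\caption{The exchange in (3). The horizontal line is $S$, with its two ends identified. The four blue rungs replace the dotted parts of $Q$, $P$, and $P'$.}
\label{fig:bridge}
\end{figure}

For an integer $a\geq1$, put $L=24(2a+3)$ and $m=7+L\lceil\log_2n\rceil$.

\begin{lemma}\label{lem:few}
Let $W$ be flat in $G-A$, where $|A|\leq a$.
Let $B_0,B_1,\dots,B_m$ be boxes, each obtained from the previous one by peeling, such that $Z=\inte(B_0)$ is blank.
If $G$ has an $R$-cycle, then it has one for which at most $2a+2$ strands in $Z$ meet $\inte(B_m)$.
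\end{lemma}

\begin{proof}
Let $C_j=\rim(B_j)$, and let $S$ be cheap with respect to $C_1,\dots,C_m$.
Call a strand \emph{floating} if both edges of $S$ that leave it end in $A$.
At most $a$ strands float.
Every other strand has a neighbour on $C_0$, and we call it \emph{anchored}.
An anchored strand that meets $C_j$ or $\inte(B_j)$ meets all of $C_1,\dots,C_j$, so it is wide if $j\geq7$.
Let $x_j$ be the number of anchored strands that meet $C_j$.
Then $n\geq x_1\geq\dots\geq x_m$.
We claim that
\[
x_{i+L}\leq\max\{x_i/2,\ a+2\}\qquad\text{for }7\leq i\leq m-L.
\]

Suppose that $x_{i+L}\geq a+3$.
Then $C_{i+1},\dots,C_{i+L}$ are busy, and by Lemma~\ref{lem:rungs} they contain at least $L\,x_{i+L}/2$ marked rungs in total.
These rungs end on floating strands and on the $x_i$ anchored strands that meet $C_i$.
The anchored ones are wide, so by Lemma~\ref{lem:flat} the pairs of them joined by rungs are the edges of a planar graph. There are at most $3x_i$ such pairs.
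At most $ax_i+\binom a2\leq2ax_i$ further pairs involve a floating strand.
Each pair has at most six marked rungs, so
\[
L\,x_{i+L}/2\ \leq\ 6(2a+3)\,x_i,
\]
that is, $x_{i+L}\leq x_i/2$.

Applying the claim $\lceil\log_2n\rceil$ times gives $x_m\leq a+2$.
Adding the floating strands proves the lemma.
\end{proof}

\section{Locating an irrelevant vertex}\label{sec:irrelevant}

It remains to reroute boundedly many strands around a vertex that is chosen without knowing them.
Let $a$ and $m$ be as above, and put $h=4a+5$ and $q=3h(ah+1)+2m+2$.

\begin{lemma}\label{lem:close}
Let $W$ be flat in $G-A$, where $|A|\leq a$.
Given a box $B_0$ of order $q$ with blank interior, one can find an irrelevant vertex in polynomial time.
\end{lemma}

\begin{proof}
\textbf{Choosing the vertex.}
Peeling $B_0$ a total of $m$ times gives a box $B_m$ with $3h(ah+1)$ inner rows and as many inner columns.
In its first $3h$ inner rows, place $ah+1$ boxes of order $3h$ side by side, and call them \emph{tiles}.
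An apex \emph{sees} a tile if it has a neighbour in the interior of that tile.
The apices that see at most $h$ tiles each see at most $ah$ tiles together.
So there is a tile $T_1$ such that
\begin{equation}\tag{$\dagger$}
\text{every apex that sees $T_1$ sees at least $h$ other tiles.}
\end{equation}
Peel $T_1$ repeatedly to obtain $T_2,\dots,T_h$, and let $I=\inte(T_h)$.
The box $T_h$ has $h$ inner rows and $h$ inner columns.
Let $v$ be a vertex of $I$ on its last inner column.
We show that $v$ is irrelevant.

The inner rows of $T_h$, restricted to the inside of $B_m$, are called \emph{tracks}.
Each track $J$ meets the interior of every tile, and $J-I$ consists of two paths, each of which meets the rims of all of $T_1,\dots,T_h$.
The \emph{gate} of $J$ is its last vertex before it enters $I$ from the left.

\medskip\noindent
\textbf{Cutting the solution.}
Suppose that $G$ has an $R$-cycle, and let $S$ be the one given by Lemma~\ref{lem:few}.
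Obtain $Z$ from $\inte(B_0)$ by removing the strands that avoid $\inte(B_m)$.
Then $\inte(B_m)\subseteq Z$, and $S$ has at most $2a+2$ strands in $Z$.
The set $U$ of used ports of $G_Z$ thus has size less than $h$, and its members are ports of vertices in $A\cup V(\rim(B_0))$.

Let $H=G_Z[Z\cup U]$, and let $F$ be a smallest vertex set that meets all paths from $U$ to the gates in $H-I$.
Then $|F|\leq|U|<h$.
Let $N$ be the set of vertices reachable from $U\setminus F$ in $H-I-F$.
It contains no gate.

We claim that $N$ has no neighbour in $I$.
Since $|F|<h$, some track $J$ and the rim of some $T_i$ avoid $F$.
The graph $K=(J-I)\cup\rim(T_i)$ is connected, avoids $F\cup I$, and contains a gate. Hence it is disjoint from $N$.

Suppose that the claim fails, and take a shortest path from $U$ to $I$ in $H-F$.
All its vertices but the last lie in $N$, so it avoids $\rim(T_i)$.
All its vertices but the first lie in $G-A$, and it ends in $\inte(T_i)$.
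Therefore its second vertex already lies in $\inte(T_i)\subseteq\inte(T_1)$.
No vertex of $\rim(B_0)$ has a neighbour there, so the first vertex is a port of an apex that sees $T_1$.
By $(\dagger)$, this apex sees another tile whose interior avoids $F$.
That interior is connected, avoids $I$, and meets $J$.
Thus $N$ meets $K$, a contradiction.

By the claim, $(X,Y)=(N\cup F,\ V(H)\setminus N)$ is a separation of $H$ with $U\subseteq X$, $I\subseteq Y\setminus X$, and $X\cap Y=F$.
By Lemma~\ref{lem:tie}, it suffices to show that $F$ is flexible in $H[Y]-v$.

\medskip\noindent
\textbf{Closing the cycle.}
By Menger's theorem, $H-I$ contains $|F|$ disjoint paths from $U$ to the gates, each meeting $F$ exactly once.
Their final segments, starting in $F$, avoid $N$.
Let $M$ be a non-empty set of disjoint pairs from $F$, viewed as edges.
Prolong both ends of each pair along these segments.
We obtain $|M|<h$ disjoint paths whose ends are distinct gates.

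For $c=1,2,\dots$, prolong every remaining end along its track until it reaches the $c$th inner column of $T_h$.
If only one path is left, join its two ends along this column and stop.
Otherwise, among the three topmost ends, some two consecutive ones belong to different paths. Join them along this column.
The joining segment crosses no track that is still in use, and the number of paths drops by one.
After $|M|$ steps we have a single cycle.
All steps take place in $I$, and they do not reach the last inner column, which contains $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irrelevant}]
Let $t=9(b+1)^2$ and $a=12288t^{24}$, let $q$ be as above, and put
\[
r=(b+1)q+2,\qquad r'=49152t^{24}(60t^2+r)\ \in\ \poly(b)\cdot\log n.
\]
Apply Proposition~\ref{prop:grid} with $t$ and $r'$.
If it returns a tree-decomposition, we output it.
If it returns an $r'$-wall, we pass the wall to Proposition~\ref{prop:flat}.
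If either step returns a $K_t$-model, we finish with Lemma~\ref{lem:clique}.
Otherwise we have an $r$-wall that is flat in $G-A$, where $|A|\leq a$, and we finish with Lemmas~\ref{lem:blank} and~\ref{lem:close}.
All steps after the first take polynomial time.
Versions (b) and (a) of Proposition~\ref{prop:grid} give the two stated pairs of bounds.
\end{proof}

\section{A single-exponential algorithm by reduction}

\begin{lemma}\label{lem:tw}
Given a tree-decomposition of width $w$, \Tc{} can be solved in time $2^{\mathbf{O}(w)}\cdot\poly(n)$.
\end{lemma}

\begin{proof}
We may assume that the decomposition tree has maximum degree three and that every blank vertex has its own leaf whose bag contains it.
Number the blank vertices $v_1,\dots,v_\ell$ so that a depth-first search visits their leaves $\tau_1,\dots,\tau_\ell$ in this order.
Construct $G'$ as follows.
Replace one red vertex by two non-adjacent copies $r',r''$ with its neighbours.
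Add a path
\[
r'\,z_0\,x_1\,y_1\,z_1\,x_2\,y_2\,z_2\cdots x_\ell\,y_\ell\,z_\ell\,r''
\]
with new internal vertices, and join $x_i$ and $y_i$ to $v_i$ for each $i$.

Every $z_i$ has degree two.
So for each $i$, a Hamiltonian cycle of $G'$ contains either the edge $x_iy_i$ or the path $x_iv_iy_i$.
It thus follows the new path, picking up some blank vertices on the way, and its remainder corresponds to an $R$-cycle of $G$.
Conversely, every $R$-cycle extends to a Hamiltonian cycle of $G'$ by picking up the blank vertices that it misses.

Put $r',r'',z_0,z_\ell$ into all bags, and put $x_i,y_i$ into the bag of $\tau_i$.
For $1\leq i<\ell$, put $z_i$ into all bags on the tree path from $\tau_i$ to $\tau_{i+1}$.
Each tree edge lies on at most two of these paths.
We therefore get a tree-decomposition of $G'$ of width $w+\mathbf{O}(1)$, and Proposition~\ref{prop:ham} applies.
\end{proof}

\section{The dichotomy}

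\begin{proof}[Proof of Theorem~\ref{thm:time}]
Start with $b'=1$ and apply Theorem~\ref{thm:irrelevant} with parameter $b'$ repeatedly.
In the first outcome we increase $b'$ by one, and in the second we delete the irrelevant vertex.
Deleting vertices does not increase bidimensionality, so $b'\leq b$ throughout.
After at most $n+b$ calls we have an equivalent instance with a tree-decomposition of width $\poly(b)\cdot\log n$.
Lemma~\ref{lem:tw} solves it in time $n^{\poly(b)}$.
With the last sentence of Theorem~\ref{thm:irrelevant} instead, the same procedure takes time $n^{2^{\poly(b)}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in \textsf{NP}.
If the class contains every annotated planar graph, then it contains $(G,V(G))$ for all planar $G$.
On these instances the problem is planar \textsc{Hamiltonian Cycle}, which is \textsf{NP}-hard~\cite{GJT}.

Otherwise the class misses some $(H,R_H)$ with $H$ planar.
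The graph $H$ is a minor of the $(k\times k)$-grid for some $k$~\cite{RS5}, so $(H,R_H)$ is a red-minor of the all-red $(k\times k)$-grid.
Hence all members of the class have bidimensionality less than $k$, and Theorem~\ref{thm:time} gives a polynomial-time algorithm.
\end{proof}

\section{Conclusion}

The logarithmic threshold for \Tc{} comes from one inequality: each nested cycle needs a number of marked rungs proportional to the number of strands it meets, and these strands can supply only linearly many marked rungs to all deeper cycles together.

Two questions from~\cite{TW,BCW} remain open.
We do not know whether \Tc{} is fixed-parameter tractable parameterized by bidimensionality.
Our method also does not extend directly to \textsc{Spanning Disjoint Paths}, since the exchanges in Lemma~\ref{lem:rungs} and the pairing in Lemma~\ref{lem:close} change the order in which the terminals are visited.

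\end{document}
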